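\documentclass[pre,amsmath,amssymb,onecolumn,notitlepage,10pt]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\qdet}{qdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Chaotic Scattering with Localized Losses and Time Reversal Invariance:\\
All Correlation Functions of $S$-Matrix Zeros and the Tail of the Reflection Time Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeros of the scattering matrix of a chaotic cavity with localized losses are known to be determinantal when time reversal invariance is broken. We treat the case in which it is preserved. For any fixed numbers $M$ and $L$ of scattering and absorbing channels, and any couplings, we derive the large-$N$ limit of every $n$-point correlation function of the zeros as an explicit finite-dimensional integral. The case $L=0$ gives the correlation functions of resonances. The mean density reduces to a threefold integral. Two zeros at a small distance $s$ in the upper half-plane repel as $s^2\ln(1/s)$ if and only if $M\ge2$. We also settle the conjecture that the distribution of the Reflection Time Difference has a cubic tail in all three symmetry classes. It holds, with an amplitude that we compute, except for the time reversal invariant two-port cavity, where the tail is $|t|^{-3}\ln|t|$.
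\end{abstract}

\maketitle

\section{Introduction}

A lossy cavity absorbs a suitably shaped wave completely when a zero of its scattering matrix lies on the real energy axis \cite{CPA}. The realization of such coherent perfect absorbers in disordered cavities \cite{Pichler} has made the statistics of complex $S$-matrix zeros a natural subject for random matrix theory \cite{FSK}. The zeros can be probed through the Reflection Time Difference (RTD) \cite{F19}.

For broken time reversal invariance, Osman and Fyodorov \cite{OF} extended the method of \cite{FK} and found all correlation functions of the zeros. They left two questions open. The first is to derive, for preserved time reversal invariance, the mean density in a controlled way, and then the two-point and higher correlation functions. The second is their conjecture that the probability density of the RTD has a cubic tail for all Dyson indices $\beta=1,2,4$ and all channel numbers.

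The following is known about the first question. The mean density of poles for $\beta=1$ was obtained by supersymmetry \cite{SFT}, and a density of zeros was inferred from it by continuation in the couplings \cite{FSK}. For one channel the joint density of all poles is classical \cite{Ullah}, and the joint law of one pole and its non-orthogonality factor was found in \cite{FO}. To our knowledge no limiting $n$-point function with $n\ge2$ has been obtained, even for one channel; see the recent accounts in \cite{FS26,Sirko}. Recent results on complex symmetric Gaussian matrices \cite{AIdag} concern strong non-Hermiticity rather than finite-rank deformations. As for the second question, cubic tails are supported by heuristic arguments and by experiments with uniform absorption \cite{OF,Shaibe}.

In this paper we answer both questions. For the zeros we count $n$ eigenvalues together with their eigenvectors, in the spirit of the Kac--Rice approach of \cite{F25} and of the partial Schur decomposition used in \cite{Osman}. The key observation is that the zeros and the channel components of the eigenvectors determine all scalar products of the eigenvectors. The remaining average is handled by the duality of \cite{BH}. For the RTD we start from the law of the time-delay matrix \cite{BFB}. That law was applied to the phase of a single $S$-matrix element in \cite{BSB} and to non-ideal contacts in \cite{GST}.

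We use the model of \cite{FSK,OF}. The closed cavity is described by an $N\times N$ Gaussian matrix $H$ whose limiting spectrum is $[-2,2]$. For $\beta=1$ it is real symmetric with density proportional to $e^{-N\tr H^2/4}$. It is coupled to $M$ scattering and $L$ absorbing channels, and we put $m=M+L$. The zeros of the observable $M\times M$ block of the scattering matrix are the eigenvalues $E_k$ of
\begin{equation}
J=H+i\Gamma,\qquad \Gamma=\gamma\oplus0_{N-m},\qquad \gamma=\diag(\gamma_1,\dots,\gamma_m),
\end{equation}
where $\gamma_c>0$ for $c\le M$ and $\gamma_c<0$ for $c>M$. For $L=0$ the $\bar E_k$ are the poles. Near an energy $x\in(-2,2)$ the level spacing is $\pi/(N\nu)$ with $\nu=\sqrt{1-x^2/4}$. We write
\begin{equation}
\eps_c=\sign\gamma_c,\qquad \eps=\diag(\eps_c),\qquad g_c=\frac{1+\gamma_c^2}{2\nu|\gamma_c|}\ge1,\qquad \kappa_c=\sqrt{g_c^2-1}.
\end{equation}
The RTD at a real energy $E$ is
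\begin{equation}\label{rtd}
\delta\mathcal T(E)=\sum_k\frac{2\,\Im E_k}{|E-E_k|^2}=2\,\Im\,\partial_E\ln\det(E-J).
\end{equation}
For quaternion matrices, traces and determinants count each Kramers pair once.

\section{Statistics of $S$-matrix zeros for systems with preserved time reversal invariance}

Let $\beta=1$. Write $E_k=x+z_k/(N\nu)$, and let $R_n^{(N)}(z_1,\dots,z_n)$ be the $n$-point correlation function of the $z_k$ with respect to area. Put $z_{n+j}=\bar z_j$, and call $(z_1,\dots,z_n)$ \emph{regular} if $z_1,\dots,z_{2n}$ are distinct. Set
\[
Z=\diag(z_1,\dots,z_n),\qquad \mathbf Z=Z\oplus\bar Z,\qquad \Sigma=1_n\oplus(-1_n).
\]

The result is an integral over two matrices. The first is $w\in\C^{m\times n}$, with rows $w_c$ and Lebesgue measure $dw$. It determines the $n\times n$ matrices
\begin{equation}\label{G}
G_{jk}=\frac{i\,(w^\dagger\eps w)_{jk}}{z_k-\bar z_j},\qquad D=G\bar G-1,\qquad
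T_j=z_j-\bar Z-G(z_j-Z)\bar G,\qquad T_{n+j}=\bar T_j ,
\end{equation}
as well as
\begin{equation}\label{A}
\mathcal G=\begin{pmatrix}G&1\\1&\bar G\end{pmatrix},\qquad
\mathcal A=\sum_{c=1}^m\Big[g_c\,w_c\bar GD^{-1}w_c^\dagger-\Re\big(\kappa_c\,\bar w_cD^{-1}w_c^\dagger\big)\Big].
\end{equation}

The second is the $2n\times2n$ Hermitian quaternion matrix $Q=U\Sigma U^\dagger$, with $U$ a Haar distributed quaternion unitary. We denote its probability law by $dQ$ and its upper left $n\times n$ block by $Q_+$, and we put $\Lambda=\frac12(Q\Sigma+\Sigma Q)$.

Let $w_c^{(a)}=\bar w_c$ for $a\le n$ and $w_c^{(a)}=w_c$ for $a>n$. Define a matrix $\mathsf M$ by its $n\times n$ blocks
\begin{equation}\label{M}
\mathsf M_{ab}=\delta_{ab}T_a-i\sum_{c=1}^m\Big[(g_c-\eps_c\Lambda)^{-1}\big(Q-\Lambda\Sigma+\eps_c\kappa_c\Sigma\big)\Big]_{ab}\;w_c^{(a)T}w_c^{(b)},\qquad 1\le a,b\le2n .
\end{equation}
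Here $i$ commutes with the quaternion units, so $\mathsf M$ is self-dual. The quaternion determinant $\qdet$ of a self-dual matrix is the polynomial square root of the determinant of its complex form, normalized by $\qdet1=1$. It is a Pfaffian \cite{Mehta}.

\begin{theorem}
Fix $n$, $x\in(-2,2)$ and non-zero real $\gamma_1,\dots,\gamma_m$. As $N\to\infty$, $R_n^{(N)}$ converges at every regular point, and boundedly on compact sets of regular points, to
\begin{equation}\label{main}
R_n=\mathcal C_n\frac{\prod_{j<k}|z_j-z_k|^2}{\prod_{j,k}|z_j-\bar z_k|}
\int_{\mathcal G>0}\frac{dw\;e^{-\mathcal A}}{(\det D)^{m/2+2n+1}}
\int dQ\;e^{-i\tr\mathbf ZQ}\,\qdet\mathsf M\,\prod_{c=1}^m\qdet(g_c-\eps_cQ_+),
\end{equation}
where $1\le j,k\le n$ and
\[
\mathcal C_n=\frac{4^{n^2}b_n}{\pi^{n(m+1)}},\qquad b_n=\prod_{j=1}^n\frac{(2j-1)!}{(2n+2j-1)!}.
\]
The inner integral is non-negative and the outer one converges.
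\end{theorem}

The proof is in the Appendix. The couplings enter only through $\eps_c$ and $g_c$. The columns of $w$ are the rescaled channel components of the eigenvectors, and $G$ is their non-orthogonality matrix. Without the $w$ integration, (\ref{main}) is therefore the joint density of $n$ zeros and their channel amplitudes.

Consider first $n=1$. Then $Q$ is uniform on a four-dimensional sphere, and $\lambda=Q_+$ has density $\frac34(1-\lambda^2)$. With $y=\Im z\neq0$ we have $G=w^\dagger\eps w/(2y)$ and $D=G^2-1$. Put $d_c=g_c-\eps_c\lambda$. The density of zeros per level spacing, $\rho=\pi R_1$, is
\begin{multline}\label{dens1}
\rho(y)=\frac1{4|y|\pi^m}\int_{-1}^1d\lambda\,(1-\lambda^2)e^{2\lambda y}\prod_cd_c
\int_{G>1}\frac{dw}{D^{m/2+3}}\;e^{-\sum_c(g_cG|w_c|^2-\kappa_c\Re w_c^2)/D}\\
\times\bigg[\Big|2y-\sum_c\frac{\eps_c\kappa_cw_c^2}{d_c}\Big|^2+(1-\lambda^2)\Big(\sum_c\frac{|w_c|^2}{d_c}\Big)^2\bigg].
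\end{multline}
For $M=1$, $L=0$, put $w=\sqrt{2yG}\,e^{i\phi}$. The square bracket times $d_1$ equals $4y^2[g(G^2+1)-2\kappa G\cos2\phi+\lambda D]$. Integrating over $\phi$ and $\lambda$ then reproduces the joint density of $y$ and the non-orthogonality factor $G^2$ found in \cite{FO}, including its normalization.

For more channels, treat $G$ as an independent variable, rescale $w$ by $\sqrt D$, and impose the definition of $G$ by a Fourier integral. The $w$ integral becomes Gaussian. Channel $c$ has mass $\pi/\sqrt{p_c}$ and second moments $\langle|w_c|^2\rangle=\alpha_c$ and $\langle w_c^2\rangle=\langle\bar w_c^2\rangle=\kappa_c/p_c$, where
\[
p_c=(g_cG+i\eps_ck)^2-\kappa_c^2,\qquad \alpha_c=(g_cG+i\eps_ck)/p_c,\qquad \Re\sqrt{p_c}>0 .
\]
Wick's theorem gives the following.

\begin{corollary}
For $m\ge2$ and $y\ne0$, with the $k$ integral performed first,
\begin{multline}\label{dens2}
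\rho(y)=\frac1{4\pi}\int_{-1}^1d\lambda\,(1-\lambda^2)e^{2\lambda y}\int_1^\infty dG\,D^{m/2-2}\int_{-\infty}^\infty dk\,e^{2ikyG/D}\prod_c\frac{d_c}{\sqrt{p_c}}\\
\times\bigg[\Big(\frac{2y}D-\sum_c\frac{\eps_c\kappa_c^2}{d_cp_c}\Big)^2+(1-\lambda^2)\Big(\sum_c\frac{\alpha_c}{d_c}\Big)^2
+\sum_c\frac{2\kappa_c^2\alpha_c^2+(1-\lambda^2)(\alpha_c^2+\kappa_c^2/p_c^2)}{d_c^2}\bigg].
\end{multline}
\end{corollary}

For $n=2$ the theorem determines how two zeros repel.

\begin{corollary}\label{rep}
Let $z_1\ne z_2$ tend to a point $z_0$ with $\Im z_0>0$. If $M\ge2$, then
\begin{equation}
R_2(z_1,z_2)\sim C\,|z_1-z_2|^2\ln\frac1{|z_1-z_2|},\qquad 0<C<\infty .
\end{equation}
If $M=1$, then $R_2=O(|z_1-z_2|^2)$ for every $L$. In the lower half-plane the same holds with $M$ and $L$ interchanged.
\end{corollary}

A logarithmic factor of this kind is familiar from complex symmetric Gaussian matrices \cite{Hamazaki}, and it is absent for the determinantal process of \cite{OF}. Corollary \ref{rep} shows that two channels of the same type already produce it, whereas channels of the opposite type cannot.

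\section{Statistics of the Reflection Time Difference for all symmetry classes}

Now let $\beta\in\{1,2,4\}$ and $M,L\ge1$. We work at the band centre, where all values $g_c\ge1$ occur. In units of the Heisenberg time the RTD is $\tau=\delta\mathcal T(0)/(2N)$.

Let $K(E)$ be the upper left $m\times m$ block of $(E-H)^{-1}$. At $E=0$ define the symmetrized time-delay matrix $\mathcal Q$ by
\begin{equation}\label{Qdef}
-K'/N=(1+K^2)^{1/2}\,\mathcal Q\,(1+K^2)^{1/2}.
\end{equation}
We use the following result of Brouwer, Frahm and Beenakker \cite{BFB} on the joint limiting law as $N\to\infty$. The matrix $(1-iK)(1+iK)^{-1}$ belongs to the circular ensemble. The matrix $\mathcal Q$ is independent of it, its law is invariant under conjugation, and the eigenvalues $\mu_j>0$ of $\mathcal Q^{-1}$ have density proportional to
\begin{equation}\label{Lag}
\prod_{j<k}|\mu_j-\mu_k|^\beta\prod_j\mu_j^{\beta m/2}e^{-\beta\mu_j/2}.
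\end{equation}

For an $m\times m$ matrix $\mathcal S$ of the circular ensemble put
\begin{equation}\label{B}
B=\tfrac14\big[(1+\mathcal S)|\gamma|(1+\mathcal S)^\dagger+(1-\mathcal S)|\gamma|^{-1}(1-\mathcal S)^\dagger\big],\qquad
\mathcal P=(\det B)^{-(\beta m+2-\beta)/2}.
\end{equation}
Let $\varrho$ be the smallest singular value of the two reflection blocks of $\mathcal S$, and let $\langle\cdot\rangle_0$ be the circular average conditioned on $\varrho=0$. In that case the blocks have unit left null vectors $u_1,v_1$, regarded as vectors in channel space, with uniformly distributed relative phase. For $\beta=4$ each of them is a Kramers pair. The Appendix makes this precise through the polar decomposition. Define
\begin{equation}\label{Omega}
X_0=(u_1v_1^\dagger+v_1u_1^\dagger)B,\qquad
\Omega=\tfrac14\Big\langle\mathcal P\big[(\beta m+\beta-2)(\tr X_0)^2+2\tr X_0^2\big]\Big\rangle_0 .
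\end{equation}
This is the average of a bounded positive function, so $0<\Omega<\infty$. At perfect coupling $B=1$ and $\Omega=1$.

\begin{theorem}\label{tail}
For arbitrary non-zero couplings, $\tau$ converges in law as $N\to\infty$. The limit has a density $p(t)$, and as $t\to\pm\infty$
\begin{align}
p(t)&\sim\frac{2\beta ML\,\Omega}{m(m+1)(\beta m-2)}\,\frac1{|t|^3}&&\text{if }\beta m>2,\label{cubic}\\
p(t)&\sim\frac\Omega6\,\frac{\ln|t|}{|t|^3}&&\text{if }\beta=M=L=1.\label{log}
\end{align}
In the second case
\begin{equation}\label{two}
\Omega=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac{3(g_1+g_2)^2-4q(\phi)}{8\,q(\phi)^{3/2}},\qquad q(\phi)=\frac{1+g_1g_2-\kappa_1\kappa_2\cos\phi}2 .
\end{equation}
\end{theorem}

The conjecture of \cite{OF} thus has exactly one exception. The weak-coupling amplitude given there contains the factor $\Gamma(\beta m/2-1)$, which is infinite in the same case. The measurements of \cite{Shaibe} involve uniform absorption, which our model does not include, so they do not conflict with (\ref{log}).

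The two theorems are proved independently, and they can be checked against each other. A zero contributes more than $t$ to $\tau$ when it lies in a disc of radius $1/(2t)$ touching the real axis. Heuristically, then, $p(t)\sim\rho(0)/(2t^3)$. Setting $y=0$ and $g_c=1$ in (\ref{dens2}) gives $4ML/[m(m+1)(m-2)]$ for $m\geq3$. The $\beta=2$ density of \cite{OF} gives $4ML/[m(m^2-1)]$. Both values agree with (\ref{cubic}).

\section{Discussion and open problems}

We have obtained all correlation functions of the zeros, and hence of the poles, of time reversal invariant chaotic cavities with finitely many channels. We have also found the exact tail of the RTD in the three symmetry classes.

Formula (\ref{main}) is an integral whose dimension grows with $n$ and $m$, and we do not claim that it collapses to a single determinant or Pfaffian. We have not transformed (\ref{dens2}) into the expressions of \cite{SFT,FSK}. A similarly compact form of $R_2$ would be valuable, since it should give the energy correlation function of the RTD for $\beta=1$. The correlation functions of zeros for $\beta=4$ remain open.

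\appendix
\section*{Appendix}

\subsection*{Derivation of the correlation functions of the zeros}

Norms are Frobenius norms unless marked otherwise.

\emph{Step 1: an exact formula.} Let $\mathcal E=\diag(E_1,\dots,E_n)$ and $\chi_J(E)=\det(E-J)$. For almost every $H$ the eigenvalues of the symmetric matrix $J$ are simple. Each then has exactly two eigenvectors with $v^Tv=1$. At these the map $(v,E)\mapsto((J-E)v,\frac12(v^Tv-1))$ has complex Jacobian $\pm\chi_J'(E)$. The $n$-point function in the variables $E_j$ is therefore
\begin{equation}\label{KR}
2^n\int_{\C^{N\times n}}dV\prod_j\delta^{(2)}(v_j^Tv_j-1)\;\E\Big[\delta(JV-V\mathcal E)\prod_j|\chi_J'(E_j)|^2\Big],
\end{equation}
with delta functions understood through the coarea formula. Let $u$ consist of the first $m$ rows of $V$.

We shall integrate first over $H$ and then over the last $N-m$ rows of $V$. This is legitimate where those rows of $(V,\bar V)$ have rank $2n$, and for large $N$ this holds almost surely for all regular $n$-tuples of eigenvalues. To see it, let $e_k$ be the eigenvalues of the lower right block of $H$, of size $N-m$, and let $h_k\in\mathbb R^m$ be their couplings to the first $m$ coordinates. The columns of $u$ are non-zero because the $E_j$ are not real. A rank defect would thus give a non-zero function $r(E)=\sum_{a\le2n}q_a/(E_a-E)$, with $q_a\in\C^m$ and $E_{n+j}=\bar E_j$, such that $h_k^Tr(e_k)=0$ for every $k$. These are at least $N-m$ independent conditions on variables having a joint density, while $r$ depends on at most $4n(m+1)$ real parameters. The event is therefore null for large $N$.

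Put $X=(\Re V,\Im V)$, $W=X^TX$ and $Y=XW^{-1/2}$. Let $Y_m$ consist of the first $m$ rows of $Y$, and put $P=(1-Y_mY_m^T)^{1/2}$. Complete $Y$ to an orthogonal matrix $(Y,Y_\perp)$ in such a way that the first $m$ rows of $Y_\perp$ are $(P,0)$.

The equation $JV=V\mathcal E$ reads $HX=X'$, where $X'$ consists of the real and imaginary parts of $V\mathcal E-i\Gamma V$. It fixes $h=Y^THY-x$ and $H_\perp=Y_\perp^THY$, and it leaves the Gaussian block $H'=Y_\perp^THY_\perp$ free. It also requires $X^TX'$ to be symmetric. Explicitly,
\[
\E\,\delta(HX-X')=2^{-n}\Big(\frac N{2\pi}\Big)^{nN-n^2+n/2}
\frac{e^{-\frac N4(\|x+h\|^2+2\|H_\perp\|^2)}}{(\det W)^{(N-2n+1)/2}}\prod_{a<b}\delta\big((X^TX'-X'^TX)_{ab}\big).
\]
In complex form the symmetry conditions are biorthogonality and the Bell--Steinberger relation,
\[
(E_k-E_j)\,v_j^Tv_k=0,\qquad (E_k-\bar E_j)\,v_j^\dagger v_k=2i\,(u^\dagger\gamma u)_{jk}.
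\]

The integrand depends on the last $N-m$ rows of $X$ only through $W$. By the Wishart formula their Lebesgue measure can be replaced by
\[
\frac{\pi^{n(N-m)}}{\Gamma_{2n}(\frac{N-m}2)}\,(\det W\det P^2)^{(N-m-2n-1)/2}\,dW,\qquad
\Gamma_{2n}(a)=\pi^{n(2n-1)/2}\prod_{j=0}^{2n-1}\Gamma(a-\tfrac j2).
\]
The delta functions now fix all of $W$. With $w_c=\sqrt{2N\nu|\gamma_c|}\,u_c$, they impose $V^TV=1$ and $V^\dagger V=G$ as in (\ref{G}). Hence $\mathcal G$ is the Gram matrix of $(V,\bar V)$, and $\det W=4^{-n}\det D$. Integrating them out yields $1/(4|\Im E_j|)$ for each $j$ and $|E_k-E_j|^{-2}|E_k-\bar E_j|^{-2}$ for each pair $j<k$.

Finally, write $\chi_J'(E_j)=(N\nu)^{-n}\,\mathfrak d_j\prod_{k\le n,\,k\ne j}(E_j-E_k)$. Collecting the factors gives
\begin{equation}\label{exact}
R_n^{(N)}=A_N\frac{\prod_{j<k}|z_j-z_k|^2}{\prod_{j,k}|z_j-\bar z_k|}\int_{\mathcal G>0}\frac{dw\;\mathcal W_N}{(\det D)^{m/2+1}}\;\E_{H'}\prod_{j=1}^n|\mathfrak d_j|^2 .
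\end{equation}
This is the version of the density to which the theorem refers. The weight $\mathcal W_N$ vanishes unless $Y_mY_m^T<1$, and otherwise
\begin{align*}
\mathcal W_N&=(\det P)^{N-m-2n-1}\exp\Big(-\frac{Nx}2\tr h-\frac N4\|h\|^2-\frac N2\|H_\perp\|^2\Big),\\
A_N&=\frac{2^{n(m+1)}\,\pi^{n(N-m)}\,(N/2\pi)^{nN-n^2+n/2}\,e^{-nNx^2/2}}{(N\nu)^{2n^2+n}\,\Gamma_{2n}(\frac{N-m}2)\prod_c(2N\nu|\gamma_c|)^n}.
\end{align*}

\emph{Step 2: averages of bordered determinants.} For an $(n+m)\times(n+m)$ matrix $F$ define the determinant of size $N-n$
\[
\mathcal D(F,z)=\det\Big[(F\oplus0)+\Big(0_n\oplus\big(x+\tfrac z{N\nu}-H'\big)\Big)\Big].
\]
Inside a quaternion determinant, $F$ stands for the self-dual matrix with complex form $F\oplus F^T$. Put $\Pi=0_n\oplus1_m$.

\begin{lemma}
Let $C_N=b_n(2\nu)^{2n^2+n}N^{2n^2}e^{nN(x^2/2-1)}$. Then
\[
\frac{e^{-x\tr\mathbf Z/2\nu}}{C_N}\,\E\prod_{a=1}^{2n}\mathcal D(F_a,z_a)\longrightarrow\int dQ\,e^{-i\tr\mathbf ZQ}\qdet\Big[\bigoplus_aF_a+\big(\tfrac x2+i\nu Q\big)\otimes\Pi\Big].
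\]
Both sides are polynomials of bounded degree in the entries of the $F_a$. Their coefficients converge uniformly for bounded $z_a$.
\end{lemma}

\begin{proof}
Write the determinants as Grassmann integrals. Averaging over $H'$ produces a quartic term. The same term is produced by a $2n\times2n$ Hermitian quaternion matrix $\mathbf A$ with density proportional to $e^{-N\tr\mathbf A^2/2}$. This is the duality of \cite{BH}, and it does not affect the terms containing $F_a$. With $\mathbf E=x+\mathbf Z/(N\nu)$, the average equals
\[
\E_{\mathbf A}\Big\{\qdet(\mathbf E-i\mathbf A)^{N-2n-m}\,\qdet\Big[\bigoplus_aF_a+(\mathbf E-i\mathbf A)\otimes\Pi\Big]\Big\}.
\]
Shift the contours of the diagonal entries of $\mathbf A$ by $-i(\mathbf E-x/2)$. Then $\mathbf E-i\mathbf A$ becomes $x/2-i\mathbf A$, and the Gaussian weight becomes
\[
\exp\Big(-\frac N2\tr(\mathbf A-ix/2)^2+\frac i\nu\tr\mathbf Z\mathbf A+\frac{x\tr\mathbf Z}{2\nu}+\frac{\tr\mathbf Z^2}{2N\nu^2}\Big).
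\]
The eigenvalues $a_j$ of $\mathbf A$ now carry the factor $\prod_{j<k}(a_j-a_k)^4\prod_je^{N\varphi(a_j)}$, where
\[
e^{\varphi(a)}=(x/2-ia)\,e^{-(a-ix/2)^2/2}.
\]
On the real line $|e^\varphi|$ is maximal exactly at $a=\pm\nu$, and $\varphi'(\pm\nu)=0$. The numbers $\varphi''(\pm\nu)$ are complex conjugates, with modulus $2\nu$ and negative real part. Also $e^{\varphi(\nu)+\varphi(-\nu)}=e^{x^2/2-1}$ and $|x/2\pm i\nu|=1$.

Apply Laplace's method, using Mehta's integral \cite{Mehta}
\[
I_k=\int_{\mathbb R^k}\prod_{j<l}(a_j-a_l)^4e^{-\sum a_j^2/2}\,da=(2\pi)^{k/2}\prod_{j=1}^k\frac{(2j)!}2 .
\]
Saddles with $k$ eigenvalues at $+\nu$ have relative order $N^{-2(k-n)^2}$, so only $k=n$ survives. There $\mathbf A=-\nu Q$. After division by the normalization $I_{2n}N^{-(4n^2-n)}$, the weight of these saddles is
\[
\binom{2n}n\frac{I_n^2}{I_{2n}}\,(2\nu)^{4n^2}(2\nu N)^{-(2n^2-n)}N^{4n^2-n}e^{nN(x^2/2-1)}=C_N.\qedhere
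\]
\end{proof}

\emph{Step 3: the limit of the integrand.} Write $(V,\bar V)=Y\Xi$, so that $\mathcal G=\Xi^\dagger\Xi$. Introduce the real matrices
\[
\mathcal Z=\Xi\mathbf Z\Xi^{-1},\qquad \xi=\sqrt N\,Y_m=\sqrt N\,(u,\bar u)\Xi^{-1},\qquad \eta=i\sqrt N\,\gamma\,(u,-\bar u)\Xi^{-1}.
\]
For fixed $w$ they do not depend on $N$. The eigenvalue equation gives
\begin{equation}\label{h}
h=\frac{\mathcal Z/\nu-\xi^T\eta}N,\qquad H_\perp=-\frac1{\sqrt N}\begin{pmatrix}P\eta\\0\end{pmatrix},\qquad P^2=1-\frac{\xi\xi^T}N .
\end{equation}
Therefore
\[
e^{x\tr\mathbf Z/2\nu}\,\mathcal W_N\to\exp\big(-\tfrac12\|\xi\|^2-\tfrac12\|\eta\|^2+\tfrac x2\tr\xi^T\eta\big).
\]
We evaluate the exponent using
\[
\mathcal G^{-1}=\begin{pmatrix}\bar GD^{-1}&-\bar D^{-1}\\-D^{-1}&G\bar D^{-1}\end{pmatrix}.
\]
It equals $-\mathcal A$ with $\kappa_c$ replaced by $\tilde\kappa_c=(1-\gamma_c^2+ix\gamma_c)/(2\nu|\gamma_c|)$. Note that $|\tilde\kappa_c|=\kappa_c$.

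To compute $\mathfrak d_j$, put $V'=\bar V-V\bar G$. Then $V^TV'=0$ and $V'^TV'=-D$. Using $J\bar V=\bar V\bar{\mathcal E}+2i\Gamma\bar V$, we find
\[
V'^T(E_j-J)V'=\frac{T_j-iw^\dagger\eps\bar w}{N\nu},\qquad Y_\perp^T(E_j-J)V'=\begin{pmatrix}-2iP\gamma\bar u\\0\end{pmatrix}.
\]
Expressing the bilinear form $E-J$ in the basis $(V,V',Y_\perp)$ therefore gives
\begin{equation}\label{F}
\mathfrak d_j=\frac{\mathcal D(F_j,z_j)}{\det(-D)},\qquad
F_j=\begin{pmatrix}T_j-iw^\dagger\eps\bar w&f^T\\f&-iP\gamma P\end{pmatrix},\qquad f=-iP\eps\sqrt{2|\gamma|}\,\bar w .
\end{equation}

Apply the Lemma with $F_{n+j}=\bar F_j$, noting that $P\to1$. In the resulting quaternion determinant, channel $c$ has the diagonal block $\mathsf N_c=x/2+i(\nu Q-\gamma_c\Sigma)$. The matrix $\Lambda$ commutes with $Q$ and $\Sigma$, and
\[
x^2/4+(\nu Q-\gamma_c\Sigma)^2=2\nu|\gamma_c|(g_c-\eps_c\Lambda).
\]
A block diagonal unitary brings $Q$ to a direct sum of real blocks
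\begin{equation}\label{CS}
\begin{pmatrix}\lambda_j&\sqrt{1-\lambda_j^2}\\ \sqrt{1-\lambda_j^2}&-\lambda_j\end{pmatrix},
\end{equation}
where the $\lambda_j$ are the eigenvalues of $Q_+$. These facts give
\begin{align*}
\qdet\mathsf N_c&=(2\nu|\gamma_c|)^n\qdet(g_c-\eps_cQ_+),\\
2|\gamma_c|\mathsf N_c^{-1}-i\eps_c\Sigma&=-i(g_c-\eps_c\Lambda)^{-1}\big[Q-\Lambda\Sigma+\eps_c\diag(\tilde\kappa_c1_n,-\overline{\tilde\kappa_c}1_n)\big].
\end{align*}

The Schur complement with respect to the channel blocks has entries
\[
\delta_{ab}T_a+\sum_c\big[2|\gamma_c|\,\Sigma\mathsf N_c^{-1}\Sigma-i\eps_c\Sigma\big]_{ab}\,w_c^{(a)T}w_c^{(b)}.
\]
The substitution $Q\to\Sigma Q\Sigma$ preserves $dQ$, $Q_+$ and $\tr\mathbf ZQ$, and it removes the two factors $\Sigma$ around $\mathsf N_c^{-1}$. A phase rotation of each row $w_c$ preserves $G$ and turns $\tilde\kappa_c$ into $\kappa_c$, both here and in $\mathcal A$. The Schur complement is then $\mathsf M$.

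Stirling's formula gives $A_NC_N\prod_c(2\nu|\gamma_c|)^n\to\mathcal C_n$. Hence the integrand of (\ref{exact}), with its prefactor, converges to that of (\ref{main}). In particular the limit is non-negative.

\emph{Step 4: domination.} Put $\ell=-\ln\det P$ and $q=\|h\|^2+2\|H_\perp\|^2$. We first bound $\tr h$.

Choose an orthonormal basis $y_1,\dots,y_{2n}$ of the complex span of $Y$ in which $\mathcal Z$ is upper triangular. Let $\Pi_j$ project onto the orthogonal complement of $y_1,\dots,y_{j-1}$, and let $\C^m$ denote the channel space. By the eigenvalue equation,
\[
\Pi_j(H-x)y_j=\delta_jy_j+f_j,\qquad \delta_j=O(1/N),\qquad f_j\in\Pi_j\C^m .
\]
Put $t_j=y_j^\dagger f_j$ and $a_j=\|\Pi_{j+1}f_j\|^2$. Then
\[
\tr h=\sum_j(t_j+\delta_j),\qquad q=\sum_j\big(|t_j+\delta_j|^2+2a_j\big).
\]

Let $\theta_j$ be the squared length of the projection of $y_j$ onto $\Pi_j\C^m$. Passing from $\Pi_j$ to $\Pi_{j+1}$ multiplies the Gram determinant of the projected channel vectors by $1-\theta_j$. Hence $\prod_j(1-\theta_j)=\det P^2$. Moreover $|t_j|^2\le\theta_j(|t_j|^2+a_j)$, which implies
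\[
|t_j|^2\le\frac{\theta_j}{2-\theta_j}\,(|t_j|^2+2a_j)\le-\tfrac12\ln(1-\theta_j)\,(|t_j|^2+2a_j).
\]
By the Cauchy--Schwarz inequality,
\[
|\tr h|\le\sqrt{\ell q}+O\big(\tfrac{1+\ell}N\big)\le\ell+\tfrac q4+O\big(\tfrac{1+\ell}N\big).
\]
Since $|x|<2$, it follows that $\mathcal W_N\le Ce^{-cN(\ell+q)}$ for large $N$, with $c>0$. By (\ref{h}), $\|\xi\|^2\le2N\ell$ and $\|\eta\|^2\le Nqe^{2\ell}$. Thus, for each $k$ and all sufficiently large $N$,
\begin{equation}\label{decay}
\mathcal W_N\le C_k(1+\|\xi\|+\|\eta\|)^{-k}.
\end{equation}

The other factors grow at most polynomially in $\|\xi\|+\|\eta\|$, for three reasons.

(i) The matrix $h$ is symmetric, so $\mathcal Z-\mathcal Z^T=\nu(\xi^T\eta-\eta^T\xi)$. Hence $\|\mathcal Z\|^2=\tr\mathbf Z^2+\frac12\|\mathcal Z-\mathcal Z^T\|^2$ is polynomially bounded.

(ii) Up to the factor $(N\nu)^n$, $\mathfrak d_j$ is the determinant of $E_j-J$ on $\C^N/\operatorname{span}V$. Compute it in the orthonormal basis $(U',Y_\perp)$, where $U'$ spans the orthogonal complement of $\operatorname{span}V$ in $\operatorname{span}Y$. By (\ref{h}) it equals $\mathcal D(F,z_j)$ with a polynomially bounded $F$. By the Lemma, $C_N^{-1}\E\prod_j|\mathfrak d_j|^2$ is polynomially bounded.

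(iii) At regular points the spectral projectors of $\mathcal Z$ are Lagrange polynomials in $\mathcal Z$. Their norms are those of the rows of $\hat\Xi^{-1}$, where $\hat\Xi$ is $\Xi$ with normalized columns. Hence $\prod_jG_{jj}^2/\det D=|\det\hat\Xi|^{-2}$ is polynomially bounded.

Let $\hat w$ be $w$ with its $j$th column divided by $r_j=\sqrt{G_{jj}}>1$. Then $\|\hat w\|\le C\|\xi\|$, so the integrand is bounded by $C_k(1+\|\hat w\|)^{-k}\prod_jr_j^{-2m-4}$. For each column, Lebesgue measure is $r_j^{2m-1}dr_j$ times a measure of polynomial growth on the quadric $\hat w_j^\dagger\eps\hat w_j=2\Im z_j$. The bound is therefore integrable, locally uniformly at regular points. Dominated convergence proves Theorem 1. \qed

\subsection*{Two zeros at short distance}

We may take $x=0$ and $|\gamma_c|\le1$, so that $\tilde\kappa_c=\kappa_c$. Let $\Phi\ge0$ be the limit of $\mathcal W_NC_N^{-1}\E|\mathfrak d_1\mathfrak d_2|^2$. By Step 3 and (ii), it is a continuous function of $\xi$, $\eta$, $\mathcal Z$ and the subspace $\operatorname{span}V$. It obeys the bound (\ref{decay}), because (i) and (ii) do not use regularity.

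Put $\delta=z_2-z_1$ and $y_j=\Im z_j$. Factorize $G=t^\dagger t$, with $t$ upper triangular with positive diagonal, and pass to the orthonormal basis $Vt^{-1}$. With $s_j=t_{jj}^{-2}$ and $r=\delta t_{12}/t_{22}$, the new data are
\[
\omega=wt^{-1},\qquad tZt^{-1}=\begin{pmatrix}z_1&r\\0&z_2\end{pmatrix},\qquad
\sigma=(tt^T)^{-1}=\begin{pmatrix}s_1&-s_1r/\delta\\-s_1r/\delta&s_2+s_1r^2/\delta^2\end{pmatrix}.
\]
For the columns of $\omega$, the definition of $G$ becomes $\omega_j^\dagger\eps\omega_j=2y_j$ and $r=i\omega_1^\dagger\eps\omega_2$.

Impose the definition of $G$ by a delta function. Rewriting that delta function in the new variables gives the factor $\prod_{j,k}|z_j-\bar z_k|\,(\det G)^{-2}$. The other factors are
\[
dw=(\det G)^md\omega,\qquad dG=4t_{11}^3t_{22}^3\,dt_{11}dt_{22}\frac{d^2r}{|\delta|^2},\qquad \det D=(\det G)^2\det(1-\sigma^\dagger\sigma).
\]
Together they give $R_2=\mathcal C_2\int d\mu(\omega)\,s_1ds_1\,s_2ds_2\,\Psi$. Here $d\mu$ is $d\omega$ times the delta functions of $\omega_j^\dagger\eps\omega_j-2y_j$, and
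\[
\Psi=\det(1-\sigma^\dagger\sigma)^{-m/2-1}\,\Phi\quad\text{for }\|\sigma\|_{\rm op}<1,\qquad \Psi=0\quad\text{otherwise}.
\]
The function $\Psi$ does not depend on the phases of the basis vectors, so we may take $s_j$ complex with measure $d^2s_j/2\pi$. Changing variables from $(s_1,s_2)$ to $(\sigma_{12},\sigma_{22})$ then gives
\begin{equation}\label{R2}
\frac{R_2}{|\delta|^2}=\frac{\mathcal C_2}{4\pi^2}\int\frac{d\mu(\omega)}{|r|^2}\int d^2\sigma_{12}\,d^2\sigma_{22}\,\Psi,\qquad \sigma_{11}=-\frac{\delta}{r}\,\sigma_{12}.
\end{equation}

The spectral projector of $\mathcal Z$ for the pair $\{z_1,z_2\}$ has operator norm $(1-\|\sigma\|_{\rm op}^2)^{-1/2}$. It is a polynomial in $\mathcal Z$ whose coefficients stay bounded as $z_1,z_2\to z_0$. Hence $\Psi\le C_k(1+\|\omega\|)^{-k}$ uniformly, and any region where $|r|$ is bounded below contributes $O(1)$ to (\ref{R2}).

If $M=1$, the form $\eps$ has only one positive direction. The reversed Cauchy--Schwarz inequality gives $|r|^2\ge4y_1y_2$, which proves that case.

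Now let $M\ge2$ and let $r$ be small. Write $\omega=\omega_0(\omega^\dagger\eps\omega)^{1/2}$ with $\omega_0^\dagger\eps\omega_0=1_2$. Then $d\mu=(4y_1y_2-|r|^2)^{m-2}d^2r\,d\mu_0(\omega_0)$, where $\mu_0$ is a non-zero measure of polynomial growth. This part of (\ref{R2}) has the form $\int d^2r\,|r|^{-2}I$ with $I$ bounded. The condition $|\sigma_{11}|<1$ gives $I=O(|r/\delta|^2)$. By dominated convergence, $I$ tends to a limit $I_0$ when $r\to0$ and $\delta/r\to0$. Thus
\[
R_2/|\delta|^2=(2\pi I_0+o(1))\ln(1/|\delta|).
\]

It remains to show that $I_0>0$. At $r=\delta=\sigma_{11}=0$ and $\sigma_{12}\ne0$ the matrix $\sigma$ is invertible. We can therefore return to a basis with $V^TV=1$ and use the integrand of (\ref{main}) at $z_1=z_2=z_0$. There $T_a=\pm2i\Im z_0$ and $e^{-i\tr\mathbf ZQ}>0$. By (\ref{CS}), $\qdet\mathsf M$ is a product over $j=1,2$ of factors
\[
\det\begin{pmatrix}A_j&-i\Theta_j\\-i\bar\Theta_j&\bar A_j\end{pmatrix}=(\det\Theta_j)^2\det(1+\tilde A_j\tilde A_j^\dagger),\qquad
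\Theta_j=\sqrt{1-\lambda_j^2}\sum_c\frac{w_c^\dagger w_c}{g_c-\eps_c\lambda_j},
\]
where $A_j$ is symmetric and $\tilde A_j=\Theta_j^{-1/2}A_j\bar\Theta_j^{-1/2}$. Since $G>0$, the matrix $w$ has rank two, so $\Theta_j>0$ for $|\lambda_j|<1$. Hence $\Phi>0$ and $I_0>0$. Complex conjugation gives the statement for the lower half-plane. \qed

\subsection*{Distribution of the RTD at arbitrary coupling}

\emph{The limiting law.} Put $\tilde K=|\gamma|^{1/2}K|\gamma|^{1/2}$. Then $\det(E-J)=\pm\det(E-H)\det(\eps-i\tilde K)$. The Hermitian part of $(\eps-i\tilde K)^{-1}$ is $(\eps+\tilde K\eps\tilde K)^{-1}$, so (\ref{rtd}) gives
\[
\tau=-N^{-1}\tr\big[(\eps+\tilde K\eps\tilde K)^{-1}\tilde K'\big].
\]
By (\ref{Qdef}) and the result of \cite{BFB}, $\tau$ converges in law to $\tr\mathcal QX$ with $X$ independent of $\mathcal Q$. By invariance of $\mathcal Q$ only the spectrum of $X$ matters. It is the spectrum of
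\[
(\eps+\tilde K\eps\tilde K)^{-1}\big(|\gamma|+\tilde K|\gamma|^{-1}\tilde K\big).
\]

Let $\mathcal S=(1-i\tilde K)(1+i\tilde K)^{-1}$ be the total scattering matrix. Multiply both bracketed matrices by $(1+i\tilde K)^{-1}$ on the left and by its adjoint on the right. This shows that $X$ has the spectrum of $\mathcal Y^{-1}B$, where $\mathcal Y=\frac12(\eps+\mathcal S\eps\mathcal S^\dagger)$.

The limiting density of $K$ is proportional to $\det(1+K^2)^{-(\beta m+2-\beta)/2}$. Hence $\mathcal S$ has the density $\mathcal P$ of (\ref{B}), the Poisson kernel, relative to the circular ensemble. The matrix $B$ is a continuous positive definite function of $\mathcal S$.

\emph{Polar decomposition.} In the circular ensemble $\mathcal S=(u\oplus v)\,\mathcal S_0\,(u'\oplus v')$ \cite{Been}. The matrix $\mathcal S_0$ consists of $|M-L|$ entries $\pm1$ and $\min(M,L)$ blocks
\[
\begin{pmatrix}-\varrho_j&\sqrt{\mathcal T_j}\\\sqrt{\mathcal T_j}&\varrho_j\end{pmatrix},\qquad \mathcal T_j=1-\varrho_j^2 .
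\]
The unitary factors are Haar distributed, with $u',v'$ the transposes or duals of $u,v$ for $\beta=1,4$. They are independent of the $\mathcal T_j$, whose density is proportional to
\[
\prod_{j<k}|\mathcal T_j-\mathcal T_k|^\beta\prod_j\mathcal T_j^{\beta(|M-L|+1)/2-1}.
\]
Let $\varrho=\varrho_1$ be the smallest $\varrho_j$. By homogeneity of this density, the ratios $\mathcal T_j/\mathcal T_1$ are independent of $\varrho$, and
\[
\operatorname{Prob}(\varrho>r)=(1-r^2)^{\beta ML/2}.
\]
This defines the conditional averages $\langle\cdot\rangle_\varrho$, including the one at $\varrho=0$.

The matrix $\mathcal Y$ is conjugate, by $u\oplus v$, to a direct sum of entries $\sign(M-L)$ and blocks
\[
\varrho_j\begin{pmatrix}\varrho_j&-\sqrt{\mathcal T_j}\\-\sqrt{\mathcal T_j}&-\varrho_j\end{pmatrix},
\]
whose eigenvalues are $\pm\varrho_j$. Thus $\hat X=\varrho X$ is bounded. As $\varrho\to0$ with the other variables fixed, its spectrum tends to that of $-X_0$, where $u_1,v_1$ are the first columns of $u,v$.

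Multiply $u_1$ and the first row of $u'$ by $i$, and $v_1$ and the first row of $v'$ by $-i$. This preserves the measure, and at $\varrho=0$ it also preserves $\mathcal S$. It reverses the sign of $X_0$. The two tails therefore have the same amplitude, and we take $t>0$. Below, $\hat X$ and $X_0$ stand for the diagonal matrices of their eigenvalues.

\emph{The density.} By (\ref{Lag}), $\chi=\tr\mathcal Q^{-1}$ has a gamma distribution with shape parameter at least $5$, and it is independent of $\hat{\mathcal Q}=\chi\mathcal Q$. Let $\psi(a)$ be $a$ times the density of $\chi$ for $a>0$, and zero otherwise. It is continuous and satisfies
\begin{equation}\label{psi}
\psi(a)\le C\min(1,|a|^3),\qquad \int_0^\infty s\,\psi(a/s)\,ds=a_+^2\,\E\chi^{-2}.
\end{equation}
Conditioning on everything except $\chi$ shows that the density exists and that $t\,p(t)=\E\,\psi(\tr\hat{\mathcal Q}X/t)$. Substituting $\varrho=s/t$ gives
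\begin{equation}\label{pt}
t^3p(t)=\beta ML\int_0^t\Big(1-\frac{s^2}{t^2}\Big)^{\beta ML/2-1}\Big\langle\mathcal P\,\E\,\psi\big(\tr\hat{\mathcal Q}\hat X/s\big)\Big\rangle_{s/t}\,s\,ds .
\end{equation}

\emph{The case $\beta m>2$.} Here $\beta ML\ge2$, and $\E\|\hat{\mathcal Q}\|^2<\infty$ by (\ref{Lag}). By (\ref{psi}) and dominated convergence,
\[
t^3p(t)\to\tfrac12\beta ML\,\big\langle\mathcal P\,\E(\tr\mathcal QX_0)^2\big\rangle_0 .
\]
By invariance, $\E(\tr\mathcal QX)^2$ is a linear combination of $(\tr X)^2$ and $\tr X^2$, so two values determine it. The Schur complement $1/\mathcal Q_{11}$ has density proportional to $\mu^{\beta m/2}e^{-\beta\mu/2}$, which gives $\E\mathcal Q_{11}^2=\beta/[m(\beta m-2)]$. The trace $\tr\mathcal Q$ has mean $1$ and variance $4/[(m+1)(\beta m-2)]$ \cite{MS}. Hence
\[
\E(\tr\mathcal QX)^2=\frac{(\beta m+\beta-2)(\tr X)^2+2\tr X^2}{m(m+1)(\beta m-2)},
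\]
which proves (\ref{cubic}).

\emph{The case $\beta=M=L=1$.} Now $\E\chi^{-2}=1/48$. The eigenvalues of $\hat{\mathcal Q}$ are $1/a$ and $1/(1-a)$, where $a\in(0,\frac12)$ has density $32a(1-a)(1-2a)$. The eigenvectors $e,e'$ form a uniformly distributed frame. Substituting $a=b/s$,
\[
s^2\,\E\,\psi\big(\tr\hat{\mathcal Q}\hat X/s\big)=32\,\E\int_0^{s/2}b\Big(1-\frac bs\Big)\Big(1-\frac{2b}s\Big)\psi\Big(\frac{e^T\hat Xe}b+\frac{e'^T\hat Xe'}{s-b}\Big)db .
\]
The argument of $\psi$ is $O(1/b)$. By (\ref{psi}), this expression is bounded, and as $s\to\infty$ it tends to $\frac23\E(e^T\hat Xe)_+^2$, uniformly for bounded $\hat X$.

In (\ref{pt}), for each fixed large $S$, the ranges $s<S$ and $s>t/S$ contribute $O(1)$. The range between them carries the measure $ds/s$. Letting $t\to\infty$ and then $S\to\infty$ gives
\[
\frac{t^3p(t)}{\ln t}\to\frac13\big\langle\mathcal P\,\E(e^TX_0e)^2\big\rangle_0=\frac1{24}\big\langle\mathcal P\,[(\tr X_0)^2+2\tr X_0^2]\big\rangle_0=\frac\Omega6 .
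\]

Finally we evaluate $\Omega$ in this case. At $\varrho=0$ the matrix $\mathcal S$ is off-diagonal, with both entries equal to the same uniformly distributed phase. By (\ref{B}), $B_{11}=B_{22}=(g_1+g_2)/2$ and $\det B=q(\phi)$, with $\phi$ uniform. Averaging over the relative phase of $u_1$ and $v_1$ turns $(\tr X_0)^2$ into $2|B_{12}|^2=2(B_{11}^2-q)$. Also $\tr X_0^2=(\tr X_0)^2+2q$. Substitution in (\ref{Omega}) gives (\ref{two}) and completes the proof of Theorem \ref{tail}. \qed

\end{document}
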